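# The dimension of the variety of commuting r-tuples of matrices for r ≥ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy, Ngo and Šivic determined the dimensions of the varieties of commuting $r$-tuples of $n\times n$ matrices, and of nilpotent matrices, for $r\ge7$. They conjectured the answer for all $r\ge4$. We prove their conjecture for every $n$ in characteristic $0$ or at least $7$, and for $r\ge5$ also in characteristic $5$. The range $r\ge4$ is optimal.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $C_r(\mathfrak{gl}_n)$ be the variety of commuting $r$-tuples of $n\times n$ matrices, and let $C_r(\mathcal N_n)$ be the subvariety of nilpotent tuples. Put $q=\lfloor n^2/4\rfloor$.

There are two standard sources of large families.

* For a subspace $V\subseteq k^n$ let $\mathfrak m_V=\{y:\operatorname{im}y\subseteq V\subseteq\ker y\}$, and put $\mathcal S_d=\bigcup_{\dim V=d}\mathfrak m_V^r$. For $d\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ this is a closed irreducible set of dimension $(r+1)q$. Adding scalar matrices raises the dimension by $r$.
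* The nilpotent tuples with regular first entry form a family of dimension $(n-1)(n+r-1)$. The simultaneously diagonalizable tuples form a family of dimension $n^2+(r-1)n$.

**Previous results.** The dimensions are known for $r=2$ [MT, Ge, Ba, Pr] and for $n\le3$ [Gu, NS]. In characteristic $0$ the components of $C_r(\mathfrak{gl}_n)$ are classified for $n\le7$ [JS].

For general $n$, the best result is due to Levy, Ngo and Šivic [LNS, Theorem 4.8 and Corollary 4.9]. They proved the theorem below for $r\ge7$ and $p\ne2,3$, and conjectured its two formulas for all $r\ge4$ [LNS, Remark 4.11(a)]. Pattanayak's recent work on symmetric pairs [Pa] quotes the same range $r\ge7$ for $\mathfrak{gl}_n$.

**Theorem.** *Let $n\ge1$, $r\ge4$ and $p\ne2,3$. If $r=4$, assume also $p\ne5$. Then*
$$\dim C_r(\mathcal N_n)=\max\{(r+1)q,\ (n-1)(n+r-1)\},$$
$$\dim C_r(\mathfrak{gl}_n)=\max\{(r+1)q+r,\ n^2+(r-1)n\}.$$
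*Suppose moreover that $r\ge5$ or that $n$ is even. If the first term in one of these maxima is strictly larger than the second, then the components of maximal dimension of that variety are exactly the sets $\mathcal S_d$, respectively $\mathcal S_d+(kI)^r$, with $d\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.*

The cases $r=4,5,6$ are new. Both formulas fail for $r=3$ (Section 8), so the bound on $r$ is best possible. The proof uses neither the theorem of [LNS] nor computer calculation. We do not treat $p=2,3$ or $(r,p)=(4,5)$. For $r=4$ and odd $n$ we obtain the dimension, but do not classify the components attaining it.

**Method.** As in [Pr] and [LNS], we fix the Jordan type of a general linear combination $x$ of the tuple. A concavity argument reduces the problem to commuting triples in the centralizer of $x$; a related projection inequality is used in [Pa].

The new step is to bound these triples through the ranks of the *linear combinations of their defining quadrics*. This rests on a classical Gauss sum estimate, whose bilinear analogue is the geometric rank of [KMZ]. The ranks are controlled by a group action of the kind studied in [PWZ], together with an inequality of Lusztig.

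From now on $p\ne2,3$. We write $[\mathcal P]=1$ if a statement $\mathcal P$ holds, and $[\mathcal P]=0$ otherwise. For $p=0$, the statement $p\mid i$ is false for every $i\ge1$.

## 2. Dimensions and ranks

If $X$ is a closed cone and $\pi$ is a linear map, then
$$\dim X\le\dim\pi(X)+\dim(X\cap\ker\pi),\tag{1}$$
because every component of $X$ contains $0$.

Let $Z$ be an irreducible closed subset of a vector space. For disjoint groups $a,b,c$ of linear coordinates, let $\operatorname{cd}(a)$ be the codimension of the projection of $Z$ to the coordinates $a$. Put $\operatorname{cd}(a\mid b)=\operatorname{cd}(a,b)-\operatorname{cd}(b)$. This is the codimension of a general fibre over the $b$-coordinates. Comparing transcendence degrees gives
$$\operatorname{cd}(a\mid b,c)\ge\operatorname{cd}(a\mid b).\tag{2}$$
For a matrix depending on a point of $Z$, we write $\operatorname{rk}_Z$ for its maximal rank on $Z$.

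**Lemma 1.** *Let $\theta\mapsto Q_\theta$ be a linear map from a vector space $\Theta$ to the quadratic forms on $k^N$. Let $X$ be their common zero set. Then some irreducible component $Z$ of some set $\Theta_\rho=\{\theta:\operatorname{rk}Q_\theta\le\rho\}$ satisfies*
$$\operatorname{codim}X\ge\operatorname{codim}Z+\tfrac12\operatorname{rk}_ZQ.$$

*Proof.* Spread out over a finitely generated ring and specialize, preserving the dimensions of $X$ and of all $\Theta_\rho$. We may thus assume that everything is defined over a finite field of odd characteristic.

Let $\mathbb F$ be a finite extension and $\chi$ a nontrivial additive character of $\mathbb F$. For a form $Q$ of rank $\rho$, the Gauss sum $\sum_y\chi(Q(y))$ has absolute value $|\mathbb F|^{N-\rho/2}$. Hence
$$\#X(\mathbb F)=|\mathbb F|^{-\dim\Theta}\sum_\theta\sum_y\chi(Q_\theta(y))\le\sum_\rho\#\Theta_\rho(\mathbb F)\,|\mathbb F|^{N-\dim\Theta-\rho/2}.$$
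Let $\mathbb F$ grow and apply the Lang–Weil estimates [LW]. ∎

**Lemma 2.** *Let the matrix $M(\eta)$ depend linearly on $\eta\in k^m$. Suppose $\operatorname{codim}Z+\frac12\operatorname{rk}_ZM\ge\gamma$ for every irreducible closed $Z\subseteq k^m$. Then, for constant matrices $a,b,c,d$ and every such $Z$,*
$$\operatorname{codim}Z+\tfrac12\operatorname{rk}_Z\begin{pmatrix}a&b\\c&d+M(\eta)\end{pmatrix}\ge\gamma+\tfrac12\operatorname{rk}a.$$

*Proof.* Deleting rows and columns, we may assume that $a$ is invertible. The rank is then $\operatorname{rk}a+\operatorname{rk}(d'+M(\eta))$, where $d'=d-ca^{-1}b$.

Put $\rho=\operatorname{rk}_Z(d'+M)$. The cone $\{(s,\eta):\operatorname{rk}(sd'+M(\eta))\le\rho\}$ has dimension at least $\dim Z+1$. So its section $s=0$ has a component of dimension at least $\dim Z$. Apply the hypothesis to that component. ∎

## 3. Reduction to a centralizer

Fix an irreducible component $\mathcal C$ of $C_r(\mathcal N_n)$. It is stable under $\mathrm{GL}_n\times\mathrm{GL}_r$. Its first projection is dense in the closure of the orbit $\mathcal O_x$ of some nilpotent matrix $x$.

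Let $\mathfrak z$ be the centralizer of $x$, and put $z=\dim\mathfrak z$. Let $X\subseteq\mathfrak z^3$ be the closed cone of commuting triples $(y_1,y_2,y_3)$ with $x+ky_1+ky_2+ky_3\subseteq\overline{\mathcal O_x}$. These $y_i$ are nilpotent. Put
$$D=\dim X-z.$$

Define $\delta_1,\dots,\delta_r$ by requiring that the projection of $\mathcal C$ to the first $j$ matrices have dimension $\delta_1+\dots+\delta_j$. Then $\delta_1=n^2-z$ and $\delta_2+\delta_3+\delta_4\le\dim X$. By (2) and symmetry, the $\delta_j$ are nonincreasing. Therefore
$$\dim\mathcal C\le n^2+D+(r-4)\delta_4,\qquad 3\delta_4\le D+z.\tag{3}$$

### Coordinates

Write $k^n=\bigoplus_iA_i\otimes k[t]/(t^i)$, with $x$ acting as $t$. Fix bases of the spaces $A_i$. Put
$$m_i=\dim A_i,\qquad A_{\ge e}=\bigoplus_{i\ge e}A_i,\qquad\mu_e=\dim A_{\ge e},\qquad z_0=\sum_i m_i^2 .$$
Let $W_e=\operatorname{End}(A_{\ge e})$, viewed as a subspace of $W=W_1$. The $(i,j)$ block of a matrix in $W$ maps $A_j$ to $A_i$.

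Let $\tau$ be the matrix equal to $t^i$ on $A_i$. Each $y\in\mathfrak z$ can be written uniquely as
$$y=\tau\hat y,\qquad\hat y=\sum_{e\ge1}y^{(e)}t^{-e},\qquad y^{(e)}\in W_e.$$
In particular $z=\sum_e\mu_e^2$. The product corresponds to the polar part of $\hat y\tau\hat y'$:
$$(yy')^{(d)}_{ij}=\sum_l\ \sum_{e+e'=l+d}y^{(e)}_{il}\,y'^{(e')}_{lj}.\tag{4}$$
We single out the coordinates
$$d_l=y^{(l)}_{ll},\qquad u_l=y^{(l)}_{l,l+1},\qquad v_l=y^{(l)}_{l+1,l}.$$
The radical of $\mathfrak z$ is $\mathfrak n=\{y:\text{all }d_l=0\}$, of dimension $z-z_0$. By (4), the unit group $\mathfrak z^\times$ acts on the coordinates $u_l,v_l$ of $\mathfrak n$ through its quotient $\prod\mathrm{GL}(A_l)$.

Put $L=p-1$ if $p>0$, and $L=\infty$ if $p=0$. Thus $L\ge4$. For $\eta\in\mathfrak h=\bigoplus_l\operatorname{End}(A_l)$, define the quadratic form
$$\omega_\eta(y)=\sum_{l<L}l(l+1)\operatorname{tr}\bigl(v_l(u_l\eta_{l+1}-\eta_lu_l)\bigr).$$
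The first assertion of the next lemma is essentially [LNS, Lemma 2.1].

**Lemma 3.** *Let $y\in\mathfrak z$ satisfy $x+ky\subseteq\overline{\mathcal O_x}$. Then $d_l=0$ whenever $p\nmid l$, and $\omega_\eta(y)=0$ for all $\eta$.*

*Proof.* Let $p\nmid l$ and $a\in A_l$. The rank of $(x+sy)^l$ is maximal at $s=0$. So $a$ extends to a power series $a+sa_1+s^2a_2+\cdots$ in its kernel. This gives
$$x^la_1+lx^{l-1}ya=0,\qquad x^la_2+lx^{l-1}ya_1+\tbinom l2x^{l-2}y^2a=0.$$

The $t^{l-1}A_l$-component of the first equation gives $d_la=0$. Its $t^lA_j$-components show that the constant term of $a_1$ in $A_j$ is $-lv_la$ for $j=l+1$, and is $0$ for $j>l+1$. The $t^{l-1}A_l$-component of the second equation now reads
$$-l^2u_lv_l+\tbinom l2(u_lv_l+v_{l-1}u_{l-1})=0.$$
Thus $(l-1)v_{l-1}u_{l-1}=(l+1)u_lv_l$.

Finally,
$$\omega_\eta(y)=\sum_{l\le L}l\operatorname{tr}\Bigl(\eta_l\bigl((l-1)v_{l-1}u_{l-1}-(l+1)u_lv_l\bigr)\Bigr)=0,$$
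where for $p>0$ the first equality uses $L+1=0$ in $k$. ∎

Put $\Lambda=\sum_{l<L}m_lm_{l+1}$. Let $P\subseteq\mathfrak n$ be the subspace on which all coordinates vanish except $u_l,v_l$ with $l<L$. It has dimension $2\Lambda$.

**Lemma 4.** *The common zero set of the $\omega_\eta$ in $P$ has dimension $\Lambda$. For every irreducible closed $Z\subseteq\mathfrak h$,*
$$\operatorname{codim}Z+\tfrac12\operatorname{rk}_Z(\omega|_P)\ge\Lambda.$$
*The same statements hold with $L$ replaced by $2$ and $\Lambda$ by $m_1m_2$.*

*Proof.* The tuples $u=(u_l)$ are representations of a quiver of type $A$. Hence $\prod\mathrm{GL}(A_l)$ has finitely many orbits on them. Put $\eta u=(u_l\eta_{l+1}-\eta_lu_l)_l$. The stabilizer of $u$ is open in $\{\eta:\eta u=0\}$, so the orbit of $u$ has dimension $\dim\mathfrak hu$.

The zero set consists of the pairs $(u,v)$ with $v$ orthogonal to $\mathfrak hu$ under a perfect pairing. So it has dimension $\Lambda$.

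Likewise, $\{(\eta,u):\eta u=0\}$ has dimension $\dim\mathfrak h$. Its fibre over $\eta$ has dimension $\Lambda-\frac12\operatorname{rk}(\omega_\eta|_P)$. This proves the inequality. ∎

Put
$$g=z-z_0-\Lambda,\qquad\varepsilon=\sum_{p\mid l}(m_l^2-m_l).$$
For $p\mid l$, the blocks $d_l$ of a triple in $X$ commute and are nilpotent. Such triples are strictly triangular for a common flag, so they form a set of dimension at most $4\binom{m_l}2$. Lemmas 3 and 4 and inequality (1) therefore give
$$\delta_2\le g+\varepsilon,\qquad\dim X\le\dim(X\cap\mathfrak n^3)+2\varepsilon.\tag{5}$$

## 4. An auxiliary group action

For $\phi\in W_e$, let $\phi^+$ consist of the blocks $\phi_{ij}$ with $i\le j$, and let $\phi^-$ consist of those with $i\ge j$. Both contain the diagonal blocks. Define
$$\phi\cdot w=\phi^+w-w\phi^-\qquad(w\in W_e).$$
The pairs $(\phi^+,\phi^-)$ form an algebra. Its unit group $E_e$ acts on $W_e$ by $w\mapsto\phi^+w(\phi^-)^{-1}$. Both operations descend to $\overline W_e=W_e/\operatorname{End}(A_e)$.

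Taking a principal submatrix gives a map $W\to W_e\to\overline W_e$, written $w\mapsto\bar w$. It is equivariant for the surjection $E_1\to E_e$. We record two facts.

* The stabilizer of $\bar w$ is open in $\{\phi:\phi\cdot\bar w=0\}$. So the orbit of $\bar w$ has dimension $\dim(W_e\cdot\bar w)$.
* By block Gaussian elimination, a general element of $W_e$ is $E_e$-conjugate to a diagonal matrix.

We use the following inequality of Lusztig [Lu, Proposition 1.2]. Let $\mathfrak l\oplus\mathfrak u$ be a parabolic subalgebra of $\mathfrak{gl}_m$. Let $\mathcal O$ be a conjugacy class in $\mathfrak{gl}_m$, and let $\mathcal O^0$ be the Levi conjugacy class of $a\in\mathfrak l$. Then
$$\dim\bigl(\mathcal O\cap(a+\mathfrak u)\bigr)\le\tfrac12(\dim\mathcal O-\dim\mathcal O^0).\tag{6}$$
(It is stated there for groups; add a scalar to make the matrices invertible.)

**Lemma 5.** *Fix the characteristic polynomials of the diagonal blocks of $\phi$. Then $\{(\phi,w)\in W_e^2:\phi\cdot w=0\}$ has dimension at most $\mu_e^2$. If $\nu'$ distinct eigenvalues occur in $\phi_{ee}$ and in no other diagonal block, then $\{(\phi,\bar w)\in W_e\times\overline W_e:\phi\cdot\bar w=0\}$ has dimension at most $\mu_e^2-\nu'$.*

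*Proof.* There are finitely many choices for the classes $\mathcal O^\pm$ of $\phi^\pm$ and for the Levi class of their common diagonal part. By (6), each choice gives a set of $\phi$ of dimension at most $\frac12(\dim\mathcal O^++\dim\mathcal O^-)$.

Let $c^\pm_{a,i}$ be the number of Jordan blocks of $\phi^\pm$ with eigenvalue $a$ and size at least $i$. The solutions of $\phi\cdot w=0$ form a space of dimension
$$\sum c^+_{a,i}c^-_{a,i}\le\tfrac12\sum\bigl((c^+_{a,i})^2+(c^-_{a,i})^2\bigr)=\mu_e^2-\tfrac12(\dim\mathcal O^++\dim\mathcal O^-).$$
This proves the first claim.

Let $\pi_a^\pm$ be the spectral projections of $\phi^\pm$. The operator $w\mapsto\phi\cdot w$ preserves each summand of $W_e=\bigoplus_{a,b}\pi_a^+W_e\pi_b^-$. If $a$ occurs only in $\phi_{ee}$, then $\pi_a^+W_e\pi_a^-$ is nonzero and lies in $\operatorname{End}(A_e)$, and the operator is nilpotent on it. So passing to $\overline W_e$ lowers the dimension of the cokernel, and hence of the kernel, by at least $\nu'$. ∎

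Let $Y\subseteq W$ be irreducible and closed, of codimension $\kappa$. Let $\overline Y_e$ be the closure of its image in $\overline W_e$. For $e=2,3$, let $\rho_e$ be the maximal rank, over $w\in Y$, of the map
$$W_e\to\overline W_e,\qquad\phi\mapsto\phi\cdot\bar w.$$
Define $\rho_1$ in the same way, but using only those $\phi$ whose diagonal blocks vanish. Put
$$G_1=\mu_1^2-m_1^2-z_0,\qquad G_e=\mu_e^2-m_e^2-\mu_{e+1}\ \ (e=2,3),\qquad b_e=\kappa+\rho_e-G_e.$$

**Lemma 6.**

(a) *We have $b_1,b_2,b_3\ge0$.*

(b) *If $Y\ne W$ is $E_1$-stable, then $b_2+b_3\ge1$.*

(c) *Let $Y\ne W$ be an $E_1$-stable linear subspace, and suppose $b_e=0$ for some $e\in\{2,3\}$. Then $W_e\cdot\bar w'\not\subseteq W_e\cdot\bar w$ for general $(w,w')\in Y^2$.*

*Proof.* (a) Apply the first claim of Lemma 5 to those $\phi\in W$ with zero diagonal blocks. They form a space of dimension $\mu_1^2-z_0$. It follows that on this space the map $\phi\mapsto\phi\cdot w\in W$ has rank at least $\dim Y-z_0$ for general $w\in Y$. Passing to $\overline W_1$ loses at most $m_1^2$. Thus $b_1\ge0$.

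Now let $e\ge2$. Over the open subset of $\overline Y_e$ where the rank is $\rho_e$, the pairs with $\phi\cdot\bar w=0$ form an irreducible variety of dimension $\dim\overline Y_e+\mu_e^2-\rho_e$. Let $\nu$ be the total number of distinct eigenvalues of the blocks $\phi_{ii}$, $i>e$, at its general point. Lemma 5, with all $\nu+\nu'$ eigenvalues allowed to vary, bounds this dimension by $\mu_e^2+\nu$. Hence $\dim\overline Y_e\le\rho_e+\nu\le\rho_e+\mu_{e+1}$. So both summands in
$$b_e=(\kappa-\operatorname{codim}\overline Y_e)+(\rho_e+\mu_{e+1}-\dim\overline Y_e)$$
are nonnegative.

For (b) and (c), let $Y\ne W$ be $E_1$-stable and suppose $b_e=0$. Then $\overline Y_e\ne\overline W_e$, so $\overline Y_e$ does not contain all diagonal elements of $\overline W_e$. Its set $\Delta_e$ of diagonal elements therefore has dimension less than $\mu_{e+1}$. Consequently
$$\dim\overline Y_e>\rho_e+\dim\Delta_e.\tag{7}$$

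(b) Suppose $b_2=0$. Then $\nu=\mu_3$ in the argument above. So the principal submatrix in $W_3$ of a general $w\in Y$ is killed by some $\phi\in W_3$ for which $\phi^\pm$ have distinct eigenvalues. The group $E_3$ conjugates $(\phi^+,\phi^-)$ to a pair of equal diagonal matrices, and it then makes the submatrix of $w$ diagonal too. Hence $\dim\overline Y_3\le\rho_3+\dim\Delta_3$. By (7), $b_3\ne0$.

(c) The space $\overline Y_e$ is stable under conjugation by diagonal matrices. So it is spanned by $\Delta_e$ and some off-diagonal matrix units $\mathsf e_{\alpha\beta}$. Since $\mathsf e_{\alpha\beta}=\mathsf e_{\alpha\alpha}\cdot\mathsf e_{\alpha\beta}$, inequality (7) shows that $W_e\cdot\overline Y_e$ spans a space of dimension greater than $\rho_e$. ∎

## 5. At least two Jordan blocks of size at least three

Put
$$U=g+\sum_{e\ge4}(\mu_e^2-m_e^2)+\mu_3+\mu_4.$$
Equivalently, $U=3\dim\mathfrak n-z-(\Lambda+G_1+G_2+G_3)$.

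**Proposition 7.** *If $\mu_3\ge2$, then $D\le U+2\varepsilon-2$. If also $\mu_4=0$, then $D\le U-\min\{m_1^2+2,\ m_3+1\}$.*

*Proof.* Let $K$ be the codimension of $X\cap\mathfrak n^3$ in $\mathfrak n^3$. By (5), it suffices to bound the integer $K-(\Lambda+G_1+G_2+G_3)$ from below.

**Step 1. The quadrics.** Every linear functional on $\mathfrak z$ has the form $\langle\xi,y\rangle=\operatorname{Res}_{t=0}\operatorname{tr}(\xi\hat y)$ with $\xi\in W[[t]]$. The functional determines the constant term $\xi(0)\in W$.

Let $\theta$ consist of three functionals $\xi_1,\xi_2,\xi_3$ and elements $\eta_{ab}=\eta_{ba}\in\mathfrak h$ for $1\le a,b\le3$. Define a quadratic form on $\mathfrak n^3$ by
$$Q_\theta=\langle\xi_1,[y_2,y_3]\rangle+\langle\xi_2,[y_3,y_1]\rangle+\langle\xi_3,[y_1,y_2]\rangle+\sum_{a,b}\omega_{\eta_{ab}}(y_a,y_b).$$
Here $\omega_\eta(\cdot,\cdot)$ is the symmetric bilinear form of $\omega_\eta$. By Lemma 3, every $Q_\theta$ vanishes on $X\cap\mathfrak n^3$. Take $Z$ from Lemma 1, so that
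$$K\ge\operatorname{codim}Z+\tfrac12\operatorname{rk}_ZQ.$$
Unless stated otherwise, ranks below are maximal ranks on $Z$.

As a component of a rank locus, $Z$ is a cone stable under the connected group $\mathfrak z^\times\times\mathrm{GL}_3$. The group $\mathrm{GL}_3$ induces all invertible linear substitutions of $\xi_1,\xi_2,\xi_3$. An element $y\in\mathfrak z^\times$ acts by $\xi\mapsto(\tau\hat y)\xi(\hat y\tau)^{-1}$. On constant terms this is the action of $E_1$.

Put $w_a=\xi_a(0)$. Let $Y\subseteq W$ be the closure of the projection of $Z$ to $w_1$. It is $E_1$-stable, and we use the notation of Section 4 for it. By (2) and symmetry,
$$\kappa=\operatorname{cd}(w_1)\ \le\ \kappa_2:=\operatorname{cd}(w_2\mid w_1)\ \le\ \kappa_3:=\operatorname{cd}(w_3\mid w_1,w_2).$$
If $\kappa_2=\kappa$, then the projection to $(w_1,w_2)$ is dense in $Y\times Y$. In that case $Y\times Y$ is $\mathrm{GL}_2$-stable, so $Y$ is a linear subspace.

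**Step 2. A block triangular submatrix.** For $\phi\in W_e$, let $\sigma_e(\phi)$ be the element $y\in\mathfrak z$ with $\hat y_{ij}=\phi_{ij}t^{e-1-\min(i,j)}$. It satisfies
$$\tau\hat y=t^{e-1}(\phi^++O(t)),\qquad\hat y\tau=t^{e-1}(\phi^-+O(t)).$$
Define the following subspaces of $\mathfrak n$.

* $S_e=\sigma_e(W_e)$ for $e=2,3$.
* $S_1$ consists of the $\sigma_1(\phi)$ for which $\phi$ has zero diagonal blocks.
* $T_f$ consists of the elements $\tau\psi t^{-f}$ with $\psi\in W_f$ and $\psi_{ff}=0$. The trace pairing identifies it with the dual of $\overline W_f$.
* $T'\subseteq T_2$ is the subspace where $\psi\in W_3$.

All coordinates $u_l,v_l$ vanish on $S_2$, $S_3$ and $T'$.

From $\langle\xi,[y,y']\rangle=\operatorname{Res}\operatorname{tr}\bigl((\xi\hat y\tau-\tau\hat y\xi)\hat y'\bigr)$ we obtain
$$\langle\xi,[\sigma_e(\phi),\tau\psi t^{-f}]\rangle=\begin{cases}0&f<e,\\-\operatorname{tr}\bigl((\phi\cdot\xi(0))\psi\bigr)&f=e.\end{cases}\tag{8}$$

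Evaluate the bilinear form of $Q_\theta$ on the following three groups of rows and columns in $\mathfrak n^3$.

| $e$ | rows | columns |
|---|---|---|
| 1 | $0\oplus S_1\oplus S_1$ | $0\oplus T_1\oplus T_1$ |
| 2 | $S_2\oplus S_2\oplus S_2$ | $T'\oplus T_2\oplus T_2$ |
| 3 | $S_3\oplus S_3\oplus S_3$ | $0\oplus T_3\oplus T_3$ |

By (8), the resulting matrix $\Phi$ is block triangular. Call its diagonal blocks $\Phi_1,\Phi_2,\Phi_3$. The block $\Phi_1$ depends only on $w_1$ and $\eta'=(\eta_{22},\eta_{23},\eta_{33})$. The block $\Phi_2$ is the map $W_2^3\to W_3\oplus\overline W_2\oplus\overline W_2$ induced by
$$(\phi_1,\phi_2,\phi_3)\mapsto(\phi_2\cdot w_3-\phi_3\cdot w_2,\ \ \phi_3\cdot w_1-\phi_1\cdot w_3,\ \ \phi_1\cdot w_2-\phi_2\cdot w_1).\tag{9}$$
The block $\Phi_3:W_3^3\to\overline W_3\oplus\overline W_3$ is given by the last two components of (9).

For $e=2,3$, consider the third component of (9), and then vary $\phi_3$ alone. This shows that, at a general point of $Z$,
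$$\operatorname{rk}\Phi_e\ge\dim(W_e\cdot\bar w_1+W_e\cdot\bar w_2)+\rho_e.\tag{10}$$
In particular, $j_e:=\operatorname{rk}\Phi_e-2\rho_e$ is nonnegative.

**Step 3. The main inequality.** Adjoin $P\oplus0\oplus0$ to both the rows and the columns of $\Phi$. The parameter $\eta_{11}$ occurs only in the new diagonal block. Apply Lemmas 2 and 4 to a general fibre of the projection of $Z$ that forgets $\eta_{11}$. Together with (2), this gives
$$K\ge\Lambda+\operatorname{cd}(w_1,\eta')+\kappa_2+\kappa_3+\tfrac12(\operatorname{rk}\Phi_1+\operatorname{rk}\Phi_2+\operatorname{rk}\Phi_3).$$

The closure of the projection of $Z$ to $(w_1,\eta')$ is a cone. By (1), its section $\eta'=0$ has a component $Y'$ of codimension at most $\operatorname{cd}(w_1,\eta')$ in $W$. On $Y'$ the block $\Phi_1$ has rank $2\rho_1(Y')$. So Lemma 6(a), applied to $Y'$, gives
$$\operatorname{cd}(w_1,\eta')+\tfrac12\operatorname{rk}\Phi_1\ge G_1.\tag{11}$$
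Therefore $K\ge\Lambda+G_1+G_2+G_3+B$, where
$$B=(\kappa_2+\kappa_3-2\kappa)+b_2+b_3+\tfrac12(j_2+j_3).$$

**Step 4. We have $B>1$.** If $\kappa_2>\kappa$, then $B\ge2$. So assume $\kappa_2=\kappa$. Then $Y$ is linear and $(w_1,w_2)$ is general in $Y^2$.

Suppose $Y\ne W$. Lemma 6(b) gives $b_2+b_3\ge1$. By Lemma 6(c) and (10), $j_e\ge1$ whenever $b_e=0$. Hence $B\ge\frac32$.

Suppose $Y=W$. Then $B\ge\kappa_3+\frac12\operatorname{rk}\Phi_2-G_2$. Choose two distinct basis vectors $\alpha,\beta$ of $A_{\ge3}$. Specialize $w_1$ to a diagonal matrix with distinct nonzero entries, and $w_2$ to $\mathsf e_{\alpha\beta}$. Then $W_2\cdot\bar w_1$ is the space of elements of $\overline W_2$ with zero diagonal, which has dimension $G_2$. On the other hand, $\mathsf e_{\beta\alpha}\cdot\bar w_2$ is a nonzero diagonal element. By (10) and semicontinuity, $\operatorname{rk}\Phi_2\ge2G_2+1$. This suffices if $\kappa_3\ge1$.

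If $\kappa_3=0$, we may also specialize $w_3$ to $\mathsf e_{\beta\alpha}$. Using $\phi_1=\mathsf e_{\beta\alpha}$ and $\phi_1=\mathsf e_{\alpha\beta}$, we see that the last two components of (9) have rank at least $2G_2+2$. Moreover, $(0,\mathsf e_{\alpha\alpha},0)$ maps to $(-\mathsf e_{\beta\alpha},0,0)$. Thus $\operatorname{rk}\Phi_2\ge2G_2+3$, and $B\ge\frac32$.

Since $K$ is an integer, the first assertion of the proposition follows.

**Step 5. The case $\mu_4=0$.** Now $\varepsilon=0$ and $b_3=\kappa$. Let $F_a$ be the $(3,3)$ block of $w_a$.

*Suppose $F_1$ is invertible at a general point of $Z$.* Take the rows and columns of $\Phi_1$ coming from the blocks $(i,3)$ and $(3,i)$, for $i=1,2$. For such $\phi$ we have
$$(\phi\cdot w_1)_{i3}=\phi_{i3}F_1,\qquad(\phi\cdot w_1)_{3i}=-F_1\phi_{3i}.$$
So this submatrix has rank $4m_3(m_1+m_2)$.

The parameters $\eta'$ occur in $\Phi_1$ only where both the row and the column come from the blocks $(1,2)$ and $(2,1)$. Apply Lemma 2 first to $\eta_{33}$ and then to $\eta_{22}$, using Lemma 4 with $L=2$. The left side of (11) is then at least
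$$2m_3(m_1+m_2)+2m_1m_2=G_1+m_1^2.$$
With Step 4, this gives $D\le U-m_1^2-2$.

*Suppose $F_1$ has maximal rank $h<m_3$ on $Z$.* We claim that $\kappa_2\ge m_3$. Fix a general $w_1$, and reduce $F_1$ to $\operatorname{diag}(I_h,0)$ by row and column operations. Write correspondingly $F_2=\begin{pmatrix}H&R\\C&J\end{pmatrix}$. Since $\operatorname{rk}(F_1+sF_2)\le h$ for all $s$, the Schur complement vanishes. This gives $J=0$ and $CH^iR=0$ for all $i\ge0$.

Let $R_1$ be the first column of $R$. The condition that the vectors $H^iR_1$ span a space of dimension $j$ has codimension $h-j$. The first row of $C$ must then satisfy $j$ linear conditions. Hence $\kappa_2\ge(m_3-h)^2+h\ge m_3$, as claimed.

We have $B\ge\kappa_3+(\kappa_2-\kappa)+b_2+\frac12j_2$. If $\kappa_2=\kappa$, then $Y$ is a proper linear subspace, so $b_2+j_2>0$ by Lemma 6(c). In all cases $B>\kappa_3\ge m_3$. Thus $D\le U-m_3-1$. ∎

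## 6. Exactly one Jordan block of size at least three

**Proposition 8.** *If $\mu_3=1$ and $x$ is not regular, then $D\le\max\{q-1,\ 2n-4\}$.*

*Proof.* Let $\ell\ge3$ be the size of the large block. Put $\iota=\min\{m_1,1\}$. Put $s=2$ if $\ell=3$, and $s=4$ otherwise. Direct calculation gives
$$3g-z=\frac{n^2}4-\frac{(\ell-2)(\ell-6)}4+\frac{8-\ell}2m_1-\frac54m_1^2+\bigl(8-\ell-3[\ell=3]\bigr)m_2.$$
It follows that
$$3g-z\le\frac{n^2}4+1+\iota+sm_2.\tag{12}$$

Since $m_\ell=1$, nilpotency and Lemma 3 give $X\subseteq\mathfrak n^3$. So $X$ lies in the set $\mathcal B$ of triples in $\mathfrak n^3$ whose entries are zeros of all $\omega_\eta$. This set has dimension $3g$, and on it all coordinates other than the $u_l,v_l$ are free. Write
$$a=y^{(2)}_{2\ell},\quad c=y^{(2)}_{\ell2},\quad a'=y^{(1)}_{2\ell},\quad c'=y^{(1)}_{\ell2},\quad h=y^{(1)}_{1\ell},\quad h'=y^{(1)}_{\ell1},\quad N=y^{(1)}_{22}.$$
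Subscripts $1,2,3$ on these letters refer to the three matrices. Put $c\wedge a=(c_ia_j-c_ja_i)_{i<j}$, and similarly for other pairs. By (4), commutativity has three consequences:

1. $c\wedge a=0$.
2. $c\wedge a'+c'\wedge a+h'\wedge h=0$.
3. For $j=2,3$, the vectors $N_ja_1$ and $c_1N_j$ are determined by the coordinates other than $N_2,N_3$.

Consider a component of $X$, and write its dimension as $3g-\gamma$.

*Suppose $a$ and $c$ vanish identically on the component.* This lowers the dimension of $\mathcal B$ by $6m_2$ if $\ell\ge4$. If $\ell=3$, it lowers it by $3m_2$, by Lemma 4. When $m_1\ge1$, equation 2 has codimension at least $2$: restricted to one coordinate of $A_1$, it says that a $2\times3$ matrix has rank at most one. Thus
$$\gamma\ge\tfrac32sm_2+2\iota.$$

*Suppose they do not both vanish identically.* By $\mathrm{GL}_3$-invariance, $a_1\ne0$ at a general point unless $a$ vanishes identically, and likewise for $c$. We fix the coordinates in the order of conditions 1–3, so that the codimensions add.

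For fixed $(a,c)\ne0$, equation 2 imposes at least $2+\iota$ conditions on $(a',c',h,h')$. Indeed, its linear part has rank at least $2$. If that rank is exactly $2$ and $m_1\ge1$, then a nonzero quadric in $(h,h')$ must also vanish.

Condition 3 imposes at least $2m_2$ conditions on $(N_2,N_3)$. It imposes $4m_2-2$ conditions if both $a_1$ and $c_1$ are nonzero.

If $\ell\ge4$, then $(a,c)$ are free coordinates of $\mathcal B$. Either one of $a,c$ vanishes identically, which costs $3m_2$, or both $a_1,c_1$ are nonzero and equation 1 costs at least $2$. So for every $\ell\ge3$,
$$\gamma\ge sm_2+2+\iota.$$

If $m_2\ge1$ and the Jordan type is not $(3,2)$, both cases give $\gamma\ge sm_2+2+\iota$. Then $D\le q-1$ by (12). For type $(3,2)$ we get $D\le9-3=2n-4$. If $m_2=0$, then $m_1\ge1$ and $D\le3g-z-2=2n-4-(m_1-1)^2$. ∎

## 7. Proof of the theorem

The lower bounds come from the families in Section 1.

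### The nilpotent variety

If $x$ is regular, then (5) gives $\dim\mathcal C\le(n-1)(n+r-1)$.

If $x^2=0$, then $g=m_2(n-m_2)$ and $\delta_1=2g$. Hence $\dim\mathcal C\le(r+1)g\le(r+1)q$, and equality forces $m_1\le1$. In that case Lemma 3 gives $v_1u_1=0$. So each element of the span of a tuple $(x,x_2,\dots,x_r)\in\mathcal C$ has $u_1=0$ or $v_1=0$. One of these two conditions must then hold on the whole span. The corresponding subspaces of $\mathfrak n$ are $\mathfrak m_{\operatorname{im}x}$ and $\mathfrak m_{\ker x}$. Thus $\mathcal C$ is one of the sets $\mathcal S_d$ in the theorem.

From now on $x$ is not regular and $x^2\ne0$. In particular $n\ge4$. Put
$$\Sigma'=\frac{n^2}4-g-\varepsilon,\qquad\Sigma=\frac{n^2}4-U-2\varepsilon.$$
Expanding the definitions expresses each of these as a sum over Jordan blocks and unordered pairs of Jordan blocks, as follows.

| Source | Contribution to $\Sigma'$ | Contribution to $\Sigma$ |
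|---|---|---|
| all blocks of size $\le3$ and their pairs | $\frac14(m_1-m_3)^2$ | $\frac14(m_1-m_3)^2-m_3$ |
| a block of size $j\ge4$ | $\frac14(j-2)^2$ | $\frac14(j-4)^2-1$ |
| a pair of sizes $i\le3<j$ | $\frac12i(j-4)+[j=i+1]$ | $\frac12i(j-4)+[j=i+1]$ |
| a pair of sizes $4\le i<j$ | $\frac12i(j-4)+[j=i+1\le L]$ | $\frac12i(j-8)+6+[j=i+1\le L]$ |
| a pair of equal sizes $i\ge4$ | $\frac12i(i-4)+2-2[p\mid i]$ | $\frac12(i-4)^2+2-4[p\mid i]$ |

Call the case *exceptional* if $p=5$, $\mu_3\ge2$ and $\mu_4\ge1$.

**Claim A.** *If $n\ge6$ and the case is not exceptional, then $D\le q-1$. If $n=4,5$, then $D\le q$.*

For $\mu_3=1$ this is Proposition 8. So let $\mu_3\ge2$, which forces $n\ge6$.

Suppose $\mu_4=0$. Note that $m_1^2+\frac14(m_1-m_3)^2\ge\frac15m_3^2$. Proposition 7 and the first row of the table give
$$D\le\frac{n^2}4+\max\Bigl\{m_3-\frac{m_3^2}5-2,\ -1\Bigr\}\le\frac{n^2}4-\frac34<q.$$

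Suppose $\mu_4\ge1$. Each pair in the third row contributes a nonnegative amount, and at least $1$ if $i=3$. So the first and third rows together contribute a nonnegative amount to $\Sigma$. For $p\ne5$, each pair in the last two rows contributes at least $1$. Thus $\Sigma\ge\binom{\mu_4}2-\mu_4\ge-1$. Proposition 7 gives $D\le n^2/4-1$. This proves Claim A.

**Claim B.** *In all cases, $\delta_4\le q-1$.*

If $\mu_4\ge1$ or $|m_1-m_3|\ge2$, then $\Sigma'\ge1$, and the claim follows from (5). Otherwise
$$z=\tfrac12n^2+\tfrac12(m_1-m_3)^2-2m_3(m_2+m_3)\le2q-1.$$
By (3) and Claim A, $3\delta_4\le3q-1$. This proves Claim B.

If $n\ge6$ and the case is not exceptional, then (3) gives
$$\dim\mathcal C\le n^2+q-1+(r-4)(q-1)\le(r+1)q.$$
The last inequality is strict if $r\ge5$ or $n$ is even.

For $n=4$, (3) gives $\dim\mathcal C\le3r+8$, which is less than the second term $3r+9$ of the maximum. For $n=5$ it gives $\dim\mathcal C\le5r+11$, which is the mean of the two terms $6r+6$ and $4r+16$. Both assertions of the theorem follow for these $n$.

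In the exceptional case $r\ge5$ by hypothesis, and the table gives $\Sigma+\Sigma'\ge0$. By Proposition 7 and (5),
$$n^2+D+\delta_4\le\tfrac32n^2-2<6q.$$
With (3) and Claim B, this yields $\dim\mathcal C<(r+1)q$. The theorem is now proved for $C_r(\mathcal N_n)$.

### The full commuting variety

Let $e(n)$ be the first term minus the second term in the formula for $\dim C_r(\mathfrak{gl}_n)$:
$$e(n)=(r+1)\left\lfloor\frac{(n-2)^2}4\right\rfloor-(n-1)^2.$$
Put $e_+=\max\{e,0\}$. Consider the tuples whose joint generalized eigenspaces have dimensions $n_1,\dots,n_s$. By the nilpotent case, they form a set of dimension at most
$$n^2+\sum_i\bigl(\dim C_r(\mathcal N_{n_i})+r-n_i^2\bigr)\le n^2+(r-1)n+\sum_ie_+(n_i).$$

The ratio $\lfloor(n-2)^2/4\rfloor/(n-1)^2$ equals $\frac{(m-1)^2}{(2m-1)^2}$ for $n=2m$, and $\frac{m-1}{4m}$ for $n=2m+1$. It is therefore nondecreasing for $n\ge2$. Also $\sum_i(n_i-1)^2\le(n-1)^2$, with strict inequality if $s\ge2$.

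Hence $\sum_ie_+(n_i)\le e_+(n)$, and the inequality is strict if $e(n)>0$ and $s\ge2$. This proves the formula. When $e(n)>0$, it also shows that the components of maximal dimension are obtained from those of $C_r(\mathcal N_n)$ by adding scalars. In this case $(r+1)q>(n-1)(n+r)$, so the nilpotent classification applies. ∎

## 8. Two remarks

**The formulas fail for $r=3$.** This follows from a standard count, in the spirit of [Gu]. Let $n=15m$, and fix a flag with quotients of dimensions $4m,7m,4m$. Its nilradical and its flag variety both have dimension $72m^2$. Commuting triples in the nilradical are cut out by $48m^2$ equations.

The triples for which the flag is the radical filtration form an open subset. It is nonempty, as the module
$$\bigl(k[a,b]/(a^2,b^2)\bigr)^{3m}\oplus\bigl(k[a]/(a^3)\bigr)^m$$
shows. Such a triple determines its flag. Hence
$$\dim C_3(\mathcal N_n)\ge(4\cdot72-48)m^2=\tfrac{16}{15}n^2.$$
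For $m\ge3$ this exceeds the values that both formulas give at $r=3$.

**Frobenius kernels.** Let $p>0$. By [SFB], the Krull dimension of the even cohomology ring of the Frobenius kernel $(\mathrm{GL}_n)_{(r)}$ is the dimension of the variety of commuting $r$-tuples of matrices with zero $p$-th power. This variety contains every $\mathcal S_d$, and it equals $C_r(\mathcal N_n)$ when $n\le p$. The second term in our first formula exceeds the first term only when $n\le5$. So, under the hypotheses of the theorem, this Krull dimension equals
$$\max\{(r+1)q,\ (n-1)(n+r-1)\}.$$
This extends the complexity computation of [LNS] from $r\ge7$ to $r\ge4$.
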